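\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,microtype,tikz}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Mbar}{\overline{M}_{0,n}}

\title{Short proofs of non-finite generation for some Cox rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give elementary proofs of two theorems of Gonz\'alez and Karu. Their
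criterion for a blown-up toric surface to have a non-finitely generated Cox
ring is deduced from Euler's identity for binary forms. Their theorem on
$\Mbar$ is proved, for all $n\geq 10$, by counting sections of explicit
divisors on the moduli space itself. This second proof uses neither small
modifications nor the theory of Mori dream spaces.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, the ground field $k$ is algebraically closed and has characteristic
zero. Hu and Keel \cite{HuKeel} asked whether the moduli space $\Mbar$ of
stable pointed rational curves has a finitely generated Cox ring. Castravet and
Tevelev \cite{CT}, using examples of Goto, Nishida and Watanabe \cite{GNW},
showed that the answer is negative for $n\geq 134$. Gonz\'alez and Karu
\cite[Theorem 1.1]{GK} lowered the bound to $13$, and Hausen, Keicher and
Laface \cite{HKL} lowered it to $10$. These proofs have two parts. One first
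finds a blown-up toric surface with a nef divisor that is not semiample. One
then connects $\Mbar$ to this surface, through the blown-up Losev--Manin space,
by a chain of surjections and small projective modifications
\cite[Proposition 3.1]{CT}, and carries finite generation along the chain
\cite{HuKeel,Okawa}.

We give a direct argument, which covers the range $n\geq 13$ of \cite{GK} as
well as that of \cite{HKL}.

\begin{theorem}\label{thm-moduli}
Let $n\geq 10$. There are divisors $L$ and $E$ on $\Mbar$ with
\[ h^0(dL)=1,\qquad h^0(dL+E)\geq 4d+1\qquad\text{for all } d\geq 1. \]
Consequently, the Cox ring of $\Mbar$ is not finitely generated.
\end{theorem}

The proof relies only on Kapranov's description of $\Mbar$ as a blowup of
$\PP^{n-3}$, Pick's formula, and the Hilbert basis theorem.

More is now known by other methods. The pseudoeffective cone of $\Mbar$ was
shown not to be polyhedral for $n\geq 10$ by Castravet, Laface, Tevelev and
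Ugaglia \cite{CLTU}, who combine the reduction of \cite{CT} with the arithmetic
of elliptic curves. Mullane \cite{Mullane} reached $n\geq 8$ using multi-scale
differentials, and Braun \cite{Braun} settled $n=7$ using the Hilbert square of
a K3 surface. We do not recover these stronger results.

Here a Cox ring of a normal $\QQ$-factorial projective variety $X$, with
$\Cl(X)$ finitely generated, means the algebra $\bigoplus_{D\in\Gamma}H^0(D)$,
where $\Gamma$ is a finitely generated group of Weil divisors that spans
$\Cl(X)\otimes\QQ$. Whether it is finitely generated does not depend on
$\Gamma$. We view $H^0(D)=H^0(X,\mathcal{O}_X(D))$ as a space of rational
functions.

The other main result of \cite{GK} concerns surfaces. Rational numbers
$s_1<s_2<s_3$ are the slopes of the sides of the triangle
\[ \Delta=\{(i,j)\in\RR^2 \;:\; j\geq s_1i,\quad j\leq s_2i+1,\quad
   j\geq s_3i\}. \]
Let $X_\Delta$ be the associated toric surface, and let $t_0=(1,1)$ be the
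identity of its torus.

\begin{theorem}[Gonz\'alez--Karu]\label{thm-toric}
The Cox ring of $\Bl_{t_0}X_\Delta$ is not finitely generated, provided that:
\begin{enumerate}
\item The width $w=\dfrac{1}{s_2-s_1}+\dfrac{1}{s_3-s_2}$ of $\Delta$ is at
most $1$.
\item The number $n=|[s_1,s_2]\cap\ZZ|$ satisfies $|(n-1)[s_2,s_3]\cap\ZZ|=n$
and $ns_2\notin\ZZ$.
\end{enumerate}
\end{theorem}

For $w<1$ this is \cite[Theorem 1.2]{GK}; the case $w=1$ was added in
\cite{GK2}. The criterion for weighted projective planes
\cite[Theorem 1.5]{GK} is the same statement written in terms of the weights.

\begin{example}[{\cite[Example 1.3]{GK}}]
For the slopes $-2/3$, $1/2$, $8$ one has $w=104/105$, $n=1$ and
$X_\Delta=\PP(7,15,26)$. This is the surface that gave the bound $13$.
\end{example}

The original proof of Theorem~\ref{thm-toric} constructs a differential
operator of high order that isolates one coefficient of a Laurent polynomial,
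and evaluates it by binomial identities. Castravet \cite{Castravet} shortened
the construction by turning it into an interpolation problem, and a short
solution of that problem is given in \cite[Lemma 4.1]{GK2}; see also He
\cite{He}. We keep the geometric first step of \cite{GK}, but have no
interpolation problem to solve: we apply the first order Euler operator and
compare two coefficients.

Theorem~\ref{thm-toric} is proved in Section~\ref{sec-toric} and
Theorem~\ref{thm-moduli} in Section~\ref{sec-moduli}. The two sections are
independent. In both, the \emph{support} of a Laurent polynomial is the set of
exponents of its monomials.

\section{Proof of Theorem~\ref{thm-toric}}\label{sec-toric}

We first normalize the slopes, as in \cite{GK}. By (1), each of $[s_1,s_2]$ and
$[s_2,s_3]$ contains an integer, and by (2), $s_2\notin\ZZ$. If $[s_2,s_3]$
contains only one integer, reflect $\Delta$ in the vertical axis; the new
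triangle satisfies the hypotheses with $n=1$. So we may assume that either
$n=1$ or $[s_2,s_3]$ contains at least two integers. An integral shear adds the
same integer to all slopes, so we may also assume $-2<s_2<-1$. Then
\begin{align}
 [s_1,s_2]\cap\ZZ&=\{-n-1,\ldots,-2\},\label{eq-left}\\
 r[-s_3,-s_2]\cap\ZZ&\subset\{0,\ldots,r\}\qquad (0\leq r<n).\label{eq-right}
\end{align}
Only \eqref{eq-right} for $n>1$ needs a comment. In that case $[-s_3,-s_2]$
contains $[0,1]$, so by (2) the integers in $(n-1)[-s_3,-s_2]$ are exactly
$0,\ldots,n-1$. Thus $rs_3<1$ and $r(-s_2-1)<1$ hold for $r=n-1$, and hence for
$0\leq r<n$.

Let $E$ be the exceptional curve of $X=\Bl_{t_0}X_\Delta$, and let $H$ be the
pullback of the ample $\QQ$-divisor defined by $\Delta$. Then
$H^2=2\operatorname{area}(\Delta)=w$ (see \cite{Fulton}). Let $C\subset X$ be
the strict transform of the closure of the curve $y=1$. The support of $y-1$
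lies in $\Delta$ and meets all three sides, so $C$ has class $H-E$. The class
\[ D=H-wE=(1-w)H+wC \]
is nef, because $H$ is nef, $C$ is irreducible and $D\cdot C=0$.

Suppose that the Cox ring of $X$ is finitely generated. Then every nef divisor
on $X$ is semiample \cite[Definition 1.10 and Proposition 2.9]{HuKeel}. So for
large and divisible $m$, some section of $mD$ does not vanish identically on
$C$. This section is a Laurent polynomial $f(x,y)$ supported in $m\Delta$, with
multiplicity at least $W=mw$ at $t_0$, and with $f(x,1)\neq 0$.

Multiply $f$ by a monomial, so that the left and right vertices of the triangle
become $(0,b)$ and $(W,0)$, where $b=-s_2W$. Now $f(x,1)$ is a nonzero constant
times $(x-1)^W$. In particular $y^b$ occurs in $f$, and we scale its
coefficient to $1$. By \eqref{eq-left} and \eqref{eq-right}, $f$ satisfies the
hypotheses (a) and (b) of Lemma~\ref{lem-euler} below. The lemma gives
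$ns_2=-(n+1)\in\ZZ$, contrary to (2). \qed

\begin{lemma}\label{lem-euler}
Let $W\geq n\geq 1$ and $b$ be integers. Let $f=\sum_{i=0}^W f_i(y)x^i$, with
$f_i\in k[y^{\pm1}]$, have multiplicity at least $W$ at $t_0$. Assume that
\begin{enumerate}
\item[(a)] $f_0=y^b$, and $f_1$ is a linear combination of
$y^{b-n-1},\ldots,y^{b-2}$;
\item[(b)] $f_{W-r}$ is a polynomial of degree at most $r$, for $0\leq r<n$.
\end{enumerate}
Then $nb=(n+1)W$.
\end{lemma}

\begin{proof}
Write $f=\sum_{r=0}^W a_r(y)(x-1)^{W-r}$. The multiplicity condition says that
$(y-1)^r$ divides $a_r$. If $r<n$, then $a_r$ is a polynomial of degree at most
$r$ by (b), so it is a constant times $(y-1)^r$. If $r\geq n$, then $a_r$ is
automatically a constant times $(y-1)^r$ modulo $(y-1)^{n+1}$. Thus, modulo
$(y-1)^{n+1}$, $f$ is a binary form of degree $W$ in $x-1$ and $y-1$. The Euler
operator
\[ \theta=(x-1)\partial_x+(y-1)\partial_y-W \]
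kills such forms and preserves the ideal of $k[x,y^{\pm1}]$ generated by
$(y-1)^{n+1}$. Hence $(y-1)^{n+1}$ divides
\[ (\theta f)(0,y)=(b-W)y^b-by^{b-1}-f_1(y). \]
By (a), all exponents here lie between $b-n-1$ and $b$, so the right hand side
equals $(b-W)y^{b-n-1}(y-1)^{n+1}$. Comparing coefficients of $y^{b-1}$ gives
$b=(n+1)(b-W)$.
\end{proof}

\begin{remark}
The recurrence used to evaluate the interpolating polynomial in
\cite[Lemma 4.1]{GK2} is a transposed form of Euler's identity. In this sense
the argument above is dual to the one given there.
\end{remark}

\section{The moduli space $\Mbar$}\label{sec-moduli}

We will identify the sections of certain divisors on $\Mbar$ with Laurent
polynomials in two variables, and then count them. From now on $n\geq 10$ is
the number of marked points.

Let $z_1,\ldots,z_N$ be homogeneous coordinates on $\PP^{n-3}$, where
$N=n-2\geq 8$. Let $T\subset\PP^{n-3}$ be the torus and $e=(1:\cdots:1)$ its
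identity. By Kapranov \cite[Theorem 4.3.3]{Kapranov}, $\Mbar$ is obtained from
$\PP^{n-3}$ by blowing up, in order of increasing dimension, the strict
transforms of all linear subspaces of codimension at least $2$ spanned by
subsets of $n-1$ points in linearly general position. We take these to be $e$
and the $N$ coordinate points. The earlier blowups are isomorphisms over the
generic point of each such subspace. So the order of a function along the
corresponding exceptional divisor is its multiplicity along the subspace.

Let $E$ be the exceptional divisor of $e$. For
$\emptyset\neq I\subsetneq\{1,\ldots,N\}$, let $D_I$ be the exceptional divisor
of the subspace $\{z_l=0 \text{ for } l\in I\}$, or the strict transform of
this subspace if $|I|=1$. Any other prime divisor of $\Mbar$ maps onto a
subspace through $e$ or onto a hypersurface meeting $T$. Hence a rational
function has no poles outside $E$ and the $D_I$ if and only if it is regular on
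$T$. Such a function is a Laurent polynomial $f=\sum c_uz^u$, where $u\in\ZZ^N$
and $u_1+\cdots+u_N=0$. Writing $u_I=\sum_{l\in I}u_l$, we have
\begin{equation}\label{eq-orders}
 \ord_{D_I}f=\min\{u_I: c_u\neq 0\},\qquad \ord_Ef=\mult_ef.
\end{equation}

Let $P$ be the lattice quadrilateral in Figure~\ref{fig-quad}, which is a
translate of the one in \cite[Example 2.2]{GK2}. For $d\geq 0$, its multiple
$dP$ is defined by
\begin{equation}\label{eq-quad}
 2i+3j\geq 0,\qquad 2i-3j\geq 0,\qquad -i-j\geq -5d,\qquad j-3i\geq -11d.
\end{equation}
Denote by $V(d,\mu)$ the space of Laurent polynomials in $x,y$ that are
supported in $dP$ and have multiplicity at least $\mu$ at $t_0=(1,1)$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8]
\draw[thick] (0,0)--(3,-2)--(4,1)--(3,2)--cycle;
\draw[dashed] (3,-2)--(3,2);
\foreach \a/\b in {0/0,1/0,2/-1,2/0,2/1,3/-2,3/-1,3/0,3/1,3/2,4/1}
  \fill (\a,\b) circle (2.2pt);
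\node[left] at (0,0) {$(0,0)$};
\node[right] at (3,-2) {$(3,-2)$};
\node[right] at (4,1) {$(4,1)$};
\node[above] at (3,2) {$(3,2)$};
\end{tikzpicture}
\caption{Quadrilateral $P$.}\label{fig-quad}
\end{figure}

Define a linear map $\phi:\RR^2\to\RR^N$, whose components add up to zero, and
a divisor $A$ on $\Mbar$ by
\begin{gather*}
 \phi(i,j)=(i+j,\ i+j,\ j,\ i-j,\ i-j,\ -j,\ -i,\ -3i,\ 0,\ldots,0),\\
 A=\sum_I a_ID_I,\qquad a_I=-\min_{p\in P}\phi(p)_I\in\ZZ.
\end{gather*}

\begin{proposition}\label{prop-sections}
For all integers $d,\mu\geq 0$, the substitution $x=z^{\phi(1,0)}$,
$y=z^{\phi(0,1)}$ identifies $V(d,\mu)$ with $H^0(dA-\mu E)$.
\end{proposition}

\begin{proof}
By \eqref{eq-orders}, $H^0(dA-\mu E)$ consists of the regular functions on $T$
with multiplicity at least $\mu$ at $e$, all of whose exponents $u$ satisfy
\begin{equation}\label{eq-exponents}
 u_I\geq d\min_{p\in P}\phi(p)_I\qquad\text{for every } I.
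\end{equation}
These inequalities clearly hold for $u\in\phi(dP\cap\ZZ^2)$. Conversely,
suppose that $u$ satisfies them. If the linear form $\phi(\,\cdot\,)_I$ is
zero, then \eqref{eq-exponents} for $I$ and for its complement gives $u_I=0$.
This applies to
\[ \{3,6\},\quad \{1,6,7\},\quad \{2,6,7\},\quad \{3,4,7\},\quad \{3,5,7\},
   \quad \{l\}\ \ (l>8). \]
Together with $\sum u_l=0$, these equations say that $u=\phi(i,j)$ for the
integers $i=-u_7$ and $j=u_3$. The inequalities \eqref{eq-exponents} for
\[ \{1,2,3\},\quad \{4,5,6\},\quad \{6,7\},\quad \{3,8\} \]
are now exactly \eqref{eq-quad}, so $(i,j)\in dP$.

Finally, $\phi$ has the integral left inverse $u\mapsto(-u_7,u_3)$, so $x,y$
are part of a system of coordinates on the torus $T$. Therefore the
multiplicity of $f(x,y)$ at $e$ equals its multiplicity at $t_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-moduli}}
Put $L=A-4E$. By Proposition~\ref{prop-sections} and Lemma~\ref{lem-rigid}
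below,
\[ h^0(dL)=\dim V(d,4d)=1\qquad (d\geq 1). \]
The polygon $dP$ has area $8d^2$ and $4d$ lattice points on its boundary. By
Pick's formula it contains $8d^2+2d+1$ lattice points, so
\[ h^0(dL+E)=\dim V(d,4d-1)\geq 8d^2+2d+1-\binom{4d}{2}=4d+1. \]

Take a Cox ring of $\Mbar$ with $L,E\in\Gamma$, and suppose that it is finitely
generated, hence Noetherian. The ideal generated by all the spaces $H^0(dL+E)$,
$d\geq 1$, is then generated by finitely many elements $f_l\in H^0(d_lL+E)$,
$l=1,\ldots,q$. For $d>\max d_l$, taking homogeneous components gives
\[ H^0(dL+E)=\sum_{l=1}^q f_l\cdot H^0\big((d-d_l)L\big). \]
Thus $4d+1\leq q$ for all large $d$, which is absurd. \qed

\begin{lemma}\label{lem-rigid}
For $d\geq 1$, the space $V(d,4d)$ is spanned by $g^d$, where
$g=x^3y^{-2}(y-1)^4$.
\end{lemma}

\begin{proof}
The support of $g$ is the set of lattice points on the dashed diagonal of $P$,
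so $g^d\in V(d,4d)$. Let $f\in V(d,4d)$ be nonzero, and let $(y-1)^r$ be the
highest power of $y-1$ dividing it. Put
\[ F=f^4/g^r,\qquad c=4d-r. \]
Then $F$ is a Laurent polynomial with $F(x,1)\neq 0$ and with multiplicity at
least $4c$ at $t_0$. The minimum of a linear form on the support is additive in
products, and the support of $g$ meets all four sides of $P$. Hence the
exponents $(i,j)$ of $F$ satisfy \eqref{eq-quad} with $c$ in place of $d$. In
particular $0\leq i\leq 4c$, so $c\geq 0$.

Suppose that $c>0$. Then $F(x,1)=\lambda(x-1)^{4c}$ with $\lambda\neq 0$. The
only point of $cP$ with $i=4c$ is $(4c,c)$, so the polynomial
$G(x)=(\partial_yF)(x,1)$ has leading term $c\lambda x^{4c}\neq 0$. By the
multiplicity condition, $G$ is divisible by $(x-1)^{4c-1}$. It is also
divisible by $x^2$, because the lattice points of $cP$ with $i\leq 1$ have
$j=0$. This is impossible for a polynomial of degree $4c$.

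Thus $c=0$. Then $F=(f/g^d)^4$ is supported at the origin, so $f/g^d$ is
constant.
\end{proof}

\begin{remark}
The map $\phi$ is dual to a lattice projection of the kind introduced in
\cite[Section 3]{CT} and used in \cite{GK,HKL};
Proposition~\ref{prop-sections} replaces the chain of birational models built
from such a projection. Describing sections on $\Mbar$ by polynomials with
vanishing conditions is standard; see for instance \cite{DGJ}. The use of
$\partial_y$ in Lemma~\ref{lem-rigid} is a version of \cite[Remark 2.5]{GK}.
Lattice polygons of area $m^2/2$ with $m$ boundary lattice points, such as $P$
with $m=4$, are also the starting point of \cite{CLTU}.
\end{remark}

\end{document}
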